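\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Few automorphisms: a short proof]{A short construction of $\kappa$-existentially closed groups with few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Corson and Shelah on $\kappa$-existentially closed groups of cardinality $2^{\mu}$ with only $2^{\mu}$ automorphisms. It uses only permutations and counting.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. A group $G$ is called \emph{$\kappa$-existentially closed} when any set of fewer than $\kappa$ equations and inequations over $G$ which can be solved in some overgroup can already be solved in $G$. The notion goes back to Scott \cite{Scott}.

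Problem 20.40 of the Kourovka Notebook \cite{KhMaz}, due to Kaya and Kuzucuo\u{g}lu, is the following.

\vspace{.25cm}

\noindent \textbf{Question.} For $\kappa$ regular and $\lambda > \kappa$, must a $\kappa$-existentially closed group of size $\lambda$ have $2^{\lambda}$ automorphisms?

\vspace{.25cm}

\noindent The analogous statement for $\lambda = \kappa$ is true \cite{KKLM}. Corson and Shelah \cite[Theorem 1]{CS} answered the question negatively by proving the next theorem in the range $\aleph_1 \leq \kappa < \mu$. Our purpose is to give a simpler proof, which also covers $\kappa = \aleph_0$ and $\mu = \kappa$.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite regular cardinal, let $\mu \geq \kappa$, and put $\lambda = 2^{\mu}$. Then some $\kappa$-existentially closed group $G$ satisfies $|G| = |\Aut(G)| = \lambda$.
\end{theorem}

Independently of \cite{CS}, Brescia \cite[Theorem 1.3]{Brescia} used amalgamated products and actions on trees to obtain $\kappa$-existentially closed groups in which every automorphism is inner. That result applies when $\kappa$ is uncountable and $\lambda = \lambda^{<\kappa}$ is the successor of a regular cardinal $\theta \geq \kappa$. Its conclusion is stronger than ours, but $2^{\mu}$ need not be a cardinal of this form.

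We take the overall plan from \cite{CS}: build $G$ as the union of a chain, adjoining $\mu$ elements whose commutation relations pin down an automorphism $\pi$. The proof there combines a coloring theorem of Shelah with small cancellation theory to show that $\pi$ preserves club many terms of the chain, and then uses stationary sets, HNN extensions and independent families. Our observation is that no term has to be preserved. It suffices that $g$ and $\pi(g)$ lie in a common term, which is automatic, provided that the next term contains $\mu$ elements which tell any two members of that term apart.

Section \ref{lemmas} contains two lemmas on permutations, and Theorem \ref{main} is deduced in Section \ref{theproof}. Section \ref{other}, which is not needed for Theorem \ref{main}, extends the result for uncountable $\kappa$ to every infinite $\lambda$ with $\lambda^{\kappa} = \lambda$ (Theorem \ref{general}).

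\section{Background lemmas}\label{lemmas}

Each step of the construction takes place inside one symmetric group. Iterating regular representations is a method of Hall \cite{Hall}, applied to $\kappa$-existentially closed groups in \cite{KK}. Keeping the size down by adjoining one solution per system is also standard; see \cite{Scott} and \cite{KKK}.

\begin{notation}
We work in ZFC, and a cardinal is identified with the set of smaller ordinals. A \emph{system} over a group $L$ is a set of equations $w = 1$ and inequations $w \neq 1$, where each $w$ is a finite group word in unknowns and elements of $L$. It is \emph{consistent} if it has a solution in some group containing $L$.

Permutations act on the left. For a group $L$ of infinite cardinality $\lambda$ we put
$$S(L) = \Sym(L \times \lambda),$$
and we regard $L$ as a subgroup of $S(L)$ through the action $g(h, \alpha) = (gh, \alpha)$.
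\end{notation}

The first lemma is the familiar fact that a free action is determined by its number of orbits.

\begin{lemma}\label{solve}
Let $L$ be a group of infinite cardinality $\lambda$. Every consistent system over $L$ of size at most $\lambda$ has a solution in $S(L)$.
\end{lemma}

\begin{proof}
Take a solution in a group $H \geq L$. We may assume that $H$ is generated by $L$ and this solution, so that $|H| = \lambda$. Let $H$ act on $H \times \lambda$ by left multiplication in the first coordinate. The subgroup $L$ acts freely with exactly $\lambda$ orbits on each of $H \times \lambda$ and $L \times \lambda$. Matching orbit representatives therefore gives an $L$-equivariant bijection $\phi: H \times \lambda \rightarrow L \times \lambda$. The map $h \mapsto \phi h \phi^{-1}$ is an embedding of $H$ in $S(L)$ which is the identity on $L$, so it carries our solution to a solution in $S(L)$.
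\end{proof}

The second lemma tests membership in a set by a commutator. Reading off information from the commutators of translates is an old device, which appears in the wreath product embeddings of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{lemma}\label{test}
Let $L$ be an infinite group. There are elements $t$ and $z_Y$ $(Y \subseteq L)$ of $S(L)$ such that for all $g \in L$ and $Y \subseteq L$,
\begin{enumerate}
\item[(a)] $g$ commutes with $t$ only if $g = 1$; and
\item[(b)] $g \in Y$ if and only if $[gtg^{-1}, z_Y] \neq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the transposition of $(1, 0)$ and $(1, 1)$, the first coordinate being the identity of $L$. Let $z_Y$ exchange $(y, 1)$ with $(y, 2)$ for every $y \in Y$ and fix all other points. Then $gtg^{-1}$ is the transposition of $(g, 0)$ and $(g, 1)$, which gives (a). A permutation commutes with this transposition exactly when it preserves the set $\{(g, 0), (g, 1)\}$, and $z_Y$ does so exactly when $g \notin Y$. This gives (b).
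\end{proof}

\section{Proof of Theorem \ref{main}}\label{theproof}

Let $\kappa$, $\mu$, $\lambda$ be as in the theorem, and note that $\lambda^{\kappa} = \lambda^{\mu} = \lambda$. We define an increasing chain $(G_{\epsilon} : \epsilon < \kappa)$ of groups of cardinality $\lambda$. Start with any group $G_0$ of this cardinality, and take unions at limit ordinals.

Given $G_{\epsilon}$, fix a bijection $b_{\epsilon}$ from $G_{\epsilon}$ to the power set of $\mu$, and for $\gamma < \mu$ put $Y_{\epsilon, \gamma} = \{g \in G_{\epsilon} : \gamma \in b_{\epsilon}(g)\}$. Let $G_{\epsilon + 1}$ be the subgroup of $S(G_{\epsilon})$ generated by $G_{\epsilon}$ together with

\begin{itemize}
\item[$(*)_1$] one solution, from Lemma \ref{solve}, of each consistent system over $G_{\epsilon}$ of size less than $\kappa$; and

\item[$(*)_2$] the elements $t_{\epsilon} = t$ and $z_{\epsilon, \gamma} = z_{Y_{\epsilon, \gamma}}$ $(\gamma < \mu)$ given by Lemma \ref{test} for $L = G_{\epsilon}$.
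\end{itemize}

\noindent In $(*)_1$ we draw the unknowns from a fixed set of size $\kappa$, which loses nothing up to renaming. There are then $\lambda$ possible equations and inequations, hence at most $\lambda^{\kappa} = \lambda$ systems, and each system contributes fewer than $\kappa$ generators. Thus $|G_{\epsilon + 1}| = \lambda$.

Put $G = \bigcup_{\epsilon < \kappa} G_{\epsilon}$ and $Z = \{t_{\epsilon}, z_{\epsilon, \gamma} : \epsilon < \kappa, \gamma < \mu\}$. Then $|G| = \lambda$ and $|Z| \leq \mu$.

\begin{claim}\label{closed}
The group $G$ is $\kappa$-existentially closed and has trivial center.
\end{claim}

\begin{proof}
Consider a consistent system over $G$ of size less than $\kappa$. Since $\kappa$ is regular, all its coefficients lie in some $G_{\epsilon}$. It is consistent over $G_{\epsilon}$, so by $(*)_1$ it has a solution in $G_{\epsilon + 1}$. Also, a nontrivial element of $G$ lies in some $G_{\epsilon}$, and then it fails to commute with $t_{\epsilon}$ by Lemma \ref{test}(a).
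\end{proof}

\begin{claim}\label{rigid}
If $\pi \in \Aut(G)$ fixes $Z$ pointwise, then $\pi$ is the identity.
\end{claim}

\begin{proof}
Let $g \in G$ and $h = \pi(g)$, and choose $\epsilon < \kappa$ with $g, h \in G_{\epsilon}$. For each $\gamma < \mu$ the automorphism $\pi$ sends $[gt_{\epsilon}g^{-1}, z_{\epsilon, \gamma}]$ to $[ht_{\epsilon}h^{-1}, z_{\epsilon, \gamma}]$. So Lemma \ref{test}(b) yields
$$\gamma \in b_{\epsilon}(g) \iff [gt_{\epsilon}g^{-1}, z_{\epsilon, \gamma}] \neq 1 \iff [ht_{\epsilon}h^{-1}, z_{\epsilon, \gamma}] \neq 1 \iff \gamma \in b_{\epsilon}(h).$$
Hence $b_{\epsilon}(g) = b_{\epsilon}(h)$, and $g = h$.
\end{proof}

If two automorphisms $\pi_1, \pi_2$ agree on $Z$, then Claim \ref{rigid} applied to $\pi_1^{-1}\pi_2$ shows that they are equal. Therefore $|\Aut(G)| \leq |G|^{|Z|} \leq \lambda^{\mu} = \lambda$. As the center is trivial, $G$ has $\lambda$ inner automorphisms. This proves Theorem \ref{main}. \qed

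\section{Relaxing the condition on the cardinality}\label{other}

Three elements per step can replace the $\mu$ elements in $(*)_2$, if we encode a well-ordering instead of a family of subsets. This should be compared with \cite[Lemma 4.6]{Brescia}, where a well-ordering is encoded by commutators, and with the five elements used in that paper to determine an automorphism on an invariant subgroup. Once again we shall need no invariant subgroup.

\begin{theorem}\label{general}
Let $\kappa$ be an uncountable regular cardinal and let $\lambda$ be an infinite cardinal with $\lambda^{\kappa} = \lambda$. Then some $\kappa$-existentially closed group $G$ satisfies $|G| = |\Aut(G)| = \lambda$.
\end{theorem}

\begin{proof}
Note that $\lambda \geq 2^{\kappa} > \kappa$. We change only the successor step of the construction above. Let $L_{\epsilon} = (G_{\epsilon} \times G_{\epsilon}) \rtimes \langle s_{\epsilon} \rangle$, where $s_{\epsilon}$ is an involution exchanging the two factors. Identify $G_{\epsilon}$ with the first factor, so that $(g, h) = gs_{\epsilon}hs_{\epsilon}$. Choose a well-ordering $\prec_{\epsilon}$ of $G_{\epsilon}$ and put $Y_{\epsilon} = \{(g, h) : g \prec_{\epsilon} h\} \subseteq L_{\epsilon}$.

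Let $G_{\epsilon + 1} \leq S(L_{\epsilon})$ be generated by $L_{\epsilon}$, one solution of each consistent system over $L_{\epsilon}$ of size less than $\kappa$, and the elements $t_{\epsilon} = t$ and $z_{\epsilon} = z_{Y_{\epsilon}}$ given by Lemma \ref{test} for $L = L_{\epsilon}$. The same count gives $|G_{\epsilon + 1}| = \lambda$. The union $G$ of the chain has size $\lambda$, and the proof of Claim \ref{closed}, with $L_{\epsilon}$ in place of $G_{\epsilon}$, shows that it is $\kappa$-existentially closed with trivial center.

Suppose that $\pi \in \Aut(G)$ fixes $Z = \{s_{\epsilon}, t_{\epsilon}, z_{\epsilon} : \epsilon < \kappa\}$ pointwise, and let $O = \{\pi^n(x) : n \in \mathbb{Z}\}$ be the orbit of some $x \in G$. As $O$ is countable, it lies in some $G_{\epsilon}$. For $g, h \in O$, Lemma \ref{test}(b) gives
$$g \prec_{\epsilon} h \iff [(gs_{\epsilon}hs_{\epsilon})\, t_{\epsilon}\, (gs_{\epsilon}hs_{\epsilon})^{-1}, z_{\epsilon}] \neq 1.$$
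Thus $\pi$ restricts to an order-preserving permutation of $(O, \prec_{\epsilon})$, and so fixes its least element. Since $O$ is a single orbit, $O = \{x\}$. Hence $\pi$ is the identity, and as before $\lambda \leq |\Aut(G)| \leq \lambda^{\kappa} = \lambda$.
\end{proof}

For instance, Theorem \ref{general} applies to the singular strong limit cardinal $\lambda = \beth_{\kappa^+}$, which is neither a successor nor of the form $2^{\mu}$.

\end{document}
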